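\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper, margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\a{\alpha}
\def\l{\lambda}
\def\p{\partial}
\def\k{\kappa}
\numberwithin{equation}{section}

\begin{document}

\title[The second Robin eigenvalue in space forms]{A short proof that balls maximize the second Robin eigenvalue in nonpositively curved space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 49R05, 58J50}
\keywords{Robin eigenvalue, shape optimization, hyperbolic space}

\begin{abstract}
Li, Wang and Wu showed that geodesic balls in Euclidean and hyperbolic space maximize the second Robin eigenvalue at fixed volume, for parameters between the Neumann and Steklov values. We give a shorter proof, which rests on the monotonicity of one elementary function. It applies to a larger set of parameters, and this set includes the whole Euclidean range of Freitas and Laugesen.
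\end{abstract}

\maketitle

\section{Introduction}

Let $M_\k$ be the complete simply connected manifold of dimension $n\ge2$ and constant curvature $\k\le0$. For a bounded Lipschitz domain $\Omega\subset M_\k$ with outer unit normal $\nu$, and for $\a\in\mathbb R$, consider the Robin problem
\[
\begin{cases}
-\Delta u=\l u & \text{in }\Omega,\\
\frac{\p u}{\p\nu}+\a u=0 & \text{on }\p\Omega .
\end{cases}
\]
Write $\l_{1,\a}(\Omega)<\l_{2,\a}(\Omega)\le\cdots$ for its eigenvalues and $u_1>0$ for a first eigenfunction. Then $\l_{2,\a}(\Omega)$ is the largest constant such that
\begin{equation}\label{var}
\l_{2,\a}(\Omega)\int_\Omega u^2\,d\mu\le\int_\Omega|\nabla u|^2\,d\mu+\a\int_{\p\Omega}u^2\,dA
\end{equation}
for all $u\in W^{1,2}(\Omega)$ with $\int_\Omega uu_1\,d\mu=0$. Similarly, the first nonzero Steklov eigenvalue $\sigma_1(\Omega)$ is the largest constant such that $\sigma_1(\Omega)\int_{\p\Omega}u^2\,dA\le\int_\Omega|\nabla u|^2\,d\mu$ whenever $\int_{\p\Omega}u\,dA=0$.

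Among Euclidean domains of given volume, the ball maximizes the Neumann eigenvalue $\l_{2,0}$, by Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. It also maximizes $\sigma_1$, by Brock \cite{Br}. For the hyperbolic versions, see \cite{AB,BS}. Freitas and Laugesen \cite{FL} joined the two Euclidean results by showing that the ball of radius $R$ maximizes $\l_{2,\a}$ for $-\frac{n+1}{nR}\le\a\le0$. Li, Wang and Wu \cite[Theorem 1.3]{LWW} then treated all $\k\le0$, with $\a$ between $0$ and minus the first nonzero Steklov eigenvalue of the ball. We reprove their theorem under a weaker hypothesis.

\begin{theorem}\label{main}
Let $\k\le0$, let $\Omega\subset M_\k$ be a bounded Lipschitz domain, and let $\Omega^*\subset M_\k$ be a geodesic ball of the same volume. Suppose that $\a\in[-\sigma_1(\Omega^*),0]$ or, more generally, that
\begin{equation}\label{hyp}
\a\le0\qquad\text{and}\qquad\l_{2,\a}(\Omega^*)+\a^2\ge0.
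\end{equation}
Then
\[
\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*),
\]
and equality occurs exactly when $\Omega$ is a geodesic ball.
\end{theorem}

Since $\l_{2,\a}(\Omega^*)\ge0$ at $\a=-\sigma_1(\Omega^*)$, continuity in $\a$ shows that \eqref{hyp} persists some way beyond the Steklov value. In Euclidean space this recovers the range of \cite{FL}, where the parameters $\a<-1/R$ required a separate proof.

\begin{corollary}\label{cor}
If $\k=0$ and $\Omega^*$ has radius $R$, then the conclusion of Theorem \ref{main} holds for $-\frac{n+1}{nR}\le\a\le0$.
\end{corollary}

As in \cite{FL,LWW}, we use Weinberger's trial functions, built from the radial part $F$ of a second eigenfunction of the ball. The main task in \cite{LWW} is to show that their energy density decreases in $r$. Inside the ball, this is done by differentiating the density along the ODE for $F$. The sign of the result depends on the inequality $F'\ge-\a F$. That inequality comes from a Riccati argument, which in turn uses an Escobar-type comparison theorem to bound $\sigma_1(\Omega^*)$. A second computation handles the exterior of the ball. The later papers \cite{LWW2,GWZ} follow the same plan in other geometries, and the stability estimate of \cite{CSZ} also relies on the monotonicity of the density.

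We do not prove this monotonicity, because it is enough to compare the density with its value at $r=R$. After the substitution $F=e^{-\a r}f$, the relevant integrand is a square plus $Wf^2$, where $W$ is an explicit function of $r$. We discard the square, and everything else follows from $W'<0$. This removes the interior differentiation, the Riccati argument and the Steklov comparison. The other main result of \cite{LWW}, which compares geodesic balls under an upper curvature bound, is neither used nor reproved here.

Several ingredients are borrowed. The exponential continuation of $F$ and the estimate of the boundary term are due to Freitas and Laugesen \cite{FL}. We follow them and \cite[\S7.4.3]{He} in finding the center of mass by minimization. A single integrand with integral zero over the ball is used for Neumann eigenvalues in \cite{FL2}. The calculation of $W'$ is essentially the exterior computation in \cite[Proposition 4.1]{LWW}, and our use of the flux $N$ below adapts \cite[Proposition 2.1(1)]{LWW}. The new point is that the exterior computation also controls the interior.

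Section \ref{prelim} contains notation and two known facts about balls, with proofs. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{shape}.

\section{Preliminaries}\label{prelim}

In polar coordinates about any point, the metric of $M_\k$ is $dr^2+s(r)^2d\theta^2$. Here $s(r)=r$ if $\k=0$, and $s(r)=\sinh(\sqrt{-\k}\,r)/\sqrt{-\k}$ if $\k<0$. Put $J=s^{n-1}$ and $h=J'/J$. Then
\begin{equation}\label{geom}
s'\ge1,\qquad \Delta r=h=(n-1)\frac{s'}{s},\qquad h'=-\frac{n-1}{s^2}.
\end{equation}
The coordinate functions $\psi_1,\dots,\psi_n$ on $\mathbb S^{n-1}$ satisfy $\sum_i\psi_i^2=1$ and $\sum_i|\nabla^{\mathbb S^{n-1}}\psi_i|^2=n-1$.

From now on $\a\le0$, the radius of $\Omega^*$ is $R$, and $\l=\l_{2,\a}(\Omega^*)$. We first check that $\l$ belongs to the spherical harmonics of degree one; compare \cite[Proposition 3.1]{LWW2}.

\begin{proposition}\label{ball}
There is a smooth function $F$ on $[0,R]$, positive on $(0,R]$, with
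\begin{equation}\label{ode}
F''+hF'+(h'+\l)F=0,\qquad F(0)=0,\qquad F'(R)+\a F(R)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Separate variables on $\Omega^*$. The lowest eigenvalue $\tau$ in degree one is the minimum of $q(v)/\int_0^Rv^2J\,dr$, where
\[
q(v)=\int_0^R(v'^2-h'v^2)J\,dr+\a v(R)^2J(R).
\]
A positive minimizer solves \eqref{ode} with $\tau$ in place of $\l$. The first eigenfunction of the ball is radial, so $\l\le\tau$. It remains to show that $\tau\le\l$.

Take an eigenfunction $w(r)Y(\theta)$ for $\l$, where $Y$ is a spherical harmonic of degree $\ell$. If $\ell\ge1$, then $\ell(\ell+n-2)\ge n-1$, and testing with $v=w$ gives $\tau\le\l$.

If $\ell=0$, then $w$ changes sign. Thus $\l$ is a Dirichlet eigenvalue of a smaller ball, and $\l>0$. Differentiating $w''+hw'+\l w=0$ shows that $v=w'\not\equiv0$ solves the differential equation in \eqref{ode}, with $v(0)=0$. At $r=R$ we have $v=-\a w$ and $v'=(\a h-\l)w$. Integration by parts gives
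\[
q(v)-\l\int_0^Rv^2J\,dr=v(v'+\a v)J\Big|_{r=R}=\a(\l+\a^2-\a h)w^2J\Big|_{r=R}\le0,
\]
so again $\tau\le\l$.
\end{proof}

\begin{proposition}\label{stek}
If $\a\in[-\sigma_1(\Omega^*),0]$, then $\l\ge0$. In particular, \eqref{hyp} holds.
\end{proposition}

\begin{proof}
Some nonzero combination $u$ of the first two Robin eigenfunctions of $\Omega^*$ has mean zero on $\p\Omega^*$. For this function,
\[
\l\int_{\Omega^*}u^2\,d\mu\ge\int_{\Omega^*}|\nabla u|^2\,d\mu+\a\int_{\p\Omega^*}u^2\,dA\ge(\sigma_1(\Omega^*)+\a)\int_{\p\Omega^*}u^2\,dA\ge0.\qedhere
\]
\end{proof}

\section{Shape optimization of $\l_{2,\a}$}\label{shape}

Normalize $F(R)=e^{-\a R}$ and set $F(r)=e^{-\a r}$ for $r\ge R$. By the boundary condition in \eqref{ode}, $F$ is $C^1$ on $[0,\infty)$. Define
\[
f=e^{\a r}F,\qquad W=e^{-2\a r}\left(-h'+\a h-\a^2-\l\right),
\]
so that $f\equiv1$ on $[R,\infty)$. The integrand produced by the trial functions will be
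\begin{equation}\label{G}
G:=F'^2-h'F^2-\l F^2+\a\left(2FF'+hF^2\right)=e^{-2\a r}f'^2+Wf^2 .
\end{equation}
The second equality follows by expanding $e^{-2\a r}f'^2=(F'+\a F)^2$.

\begin{proposition}\label{key}
Assume \eqref{hyp}. Then $G>W(R)$ on $(0,R)$, $G<W(R)$ on $(R,\infty)$, and $\int_0^RGJ\,dr=0$.
\end{proposition}

\begin{proof}
By \eqref{geom},
\[
e^{2\a r}W'=-\frac{n-1}{s^3}\left(2s'+3\a s+2\a^2s^2s'\right)+2\a(\a^2+\l).
\]
Since $s'\ge1$ and $2+3x+2x^2>0$ for all real $x$, the first term is negative. The second is nonpositive by \eqref{hyp}. So $W$ is strictly decreasing on $(0,\infty)$. For $r>R$ this already gives $G=W<W(R)$.

On $[0,R]$, put $N=e^{-2\a r}Jf'=e^{-\a r}J(F'+\a F)$. Then \eqref{ode} becomes
\[
N'=WfJ,\qquad N(0)=N(R)=0 .
\]
By Rolle's theorem, $W$ vanishes at some $r_0\in(0,R)$. Hence $W(R)<0$. Moreover, $N$ increases on $(0,r_0)$ and decreases on $(r_0,R)$, so $N\ge0$. Thus $f'\ge0$, and $0<f\le f(R)=1$ on $(0,R]$. It follows that
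\[
G\ge Wf^2>W(R)f^2\ge W(R)\qquad\text{on }(0,R).
\]
Finally, $GJ=(Nf)'$ has integral zero over $(0,R)$.
\end{proof}

Next we choose the origin.

\begin{lemma}\label{center}
There is a point $p\in M_\k$ such that, in polar coordinates about $p$, the functions $v_i=F(r)\psi_i(\theta)$ satisfy $\int_\Omega v_iu_1\,d\mu=0$ for $1\le i\le n$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_0^tF\,dr$ and $E(p)=\int_\Omega\Phi(d(p,x))\,u_1(x)\,d\mu(x)$. The function $E$ is $C^1$, because $F(0)=0$ and $M_\k$ has no cut points. It tends to infinity as $p\to\infty$, because $F\ge1$ on $[R,\infty)$. At a minimum point $p$,
\[
0=-\nabla E(p)=\int_\Omega F(d(p,x))\,\frac{\exp_p^{-1}x}{d(p,x)}\,u_1(x)\,d\mu(x).
\]
The components of this vector in an orthonormal basis of $T_pM_\k$ are the required integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{stek} we may assume \eqref{hyp}. Center $\Omega^*$ at the point $p$ of Lemma \ref{center}. The functions $v_i$ are locally Lipschitz, with $\sum_iv_i^2=F^2$ and $\sum_i|\nabla v_i|^2=F'^2-h'F^2$. Since $|\nabla r|=1$, the divergence theorem for the locally Lipschitz field $F^2\nabla r$ gives
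\[
\int_{\p\Omega}F^2\,dA\ge\int_{\p\Omega}F^2\langle\nabla r,\nu\rangle\,dA=\int_\Omega\left(2FF'+hF^2\right)d\mu .
\]
Apply \eqref{var} to each $v_i$ and sum. Using $\a\le0$ and \eqref{G}, we obtain
\[
\left(\l_{2,\a}(\Omega)-\l\right)\int_\Omega F^2\,d\mu\le\int_\Omega G\,d\mu .
\]
By Proposition \ref{key}, $G$ has integral zero over $\Omega^*$. The sets $\Omega\setminus\Omega^*$ and $\Omega^*\setminus\Omega$ have equal volume, so the same proposition yields
\[
\int_\Omega G\,d\mu=\int_{\Omega\setminus\Omega^*}\big(G-W(R)\big)\,d\mu-\int_{\Omega^*\setminus\Omega}\big(G-W(R)\big)\,d\mu\le0 .
\]
Therefore $\l_{2,\a}(\Omega)\le\l$.

The last displayed inequality is strict unless $\Omega$ and $\Omega^*$ differ by a null set. In that case they have the same closure. A Lipschitz domain is the interior of its closure, so $\Omega=\Omega^*$. Conversely, geodesic balls of equal volume are isometric, so they give equality.
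\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\sigma_1(\Omega^*)=1/R$, so it suffices to verify \eqref{hyp} for $\a=-(1+\delta)/R$ with $0\le\delta\le1/n$. Write $Lv=v''+hv'+h'v$. The function $w=r\exp(\delta r^2/(2R^2))$ satisfies both boundary conditions in \eqref{ode}. On $(0,R]$,
\[
\frac{Lw}{w}=\frac{(n+2)\delta}{R^2}+\frac{\delta^2r^2}{R^4}\le\frac{1+2\delta+\delta^2}{R^2}=\a^2 .
\]
Since $LF=-\l F$, two integrations by parts give
\[
-\l\int_0^RFwJ\,dr=\int_0^RF\,(Lw)\,J\,dr\le\a^2\int_0^RFwJ\,dr .
\]
As $Fw>0$ on $(0,R]$, this proves $\l+\a^2\ge0$.
\end{proof}

\end{document}
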